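\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,esint,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
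\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\d}{\mathop{}\!d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Maximal Regularity and Critical Regularity in Time]{Non-Autonomous Maximal $L^p$-Regularity: The Exact Range of Fractional Regularity in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which fractional Sobolev and Triebel--Lizorkin conditions in time guarantee non-autonomous maximal $L^p$-regularity on UMD spaces of a given type. This extends a theorem of Fackler to the critical order of differentiability and to the optimal integrability. For forms, and for elliptic operators in divergence form with VMO coefficients, $W^{1/2,2}$-regularity in time is sufficient if and only if $p<2$. In particular, a problem of Arendt, Dier and Fackler has a negative answer, even for real scalar coefficients in one space dimension.
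\end{abstract}

\maketitle

\section{Introduction}

Let $(A(t))_{t\in[0,T]}$ be closed operators on a Banach space $X$ whose domains may vary with $t$. We ask how much differentiability in time is needed for maximal regularity of the problem
\begin{equation}\label{eq:nacp}\tag{NACP}
 \dot u(t)+A(t)u(t)=f(t),\qquad u(0)=u_0 .
\end{equation}
For $p\in(1,\infty)$ we say that \eqref{eq:nacp} has \emph{maximal $L^p$-regularity} if each $f\in L^p([0,T];X)$ and each $u_0\in(D(A(0)),X)_{1/p,p}$ give rise to exactly one solution $u\in W^{1,p}([0,T];X)$ with $u(t)\in D(A(t))$ almost everywhere, and if
\[
 \norm{u}_{W^{1,p}([0,T];X)}+\norm{A(\cdot)u(\cdot)}_{L^p([0,T];X)}
 \le C\bigl(\norm{f}_{L^p([0,T];X)}+\norm{u_0}_{(D(A(0)),X)_{1/p,p}}\bigr).
\]

We first review the case of forms, which goes back to Lions~\cite{Lio61}. Here $V\hookrightarrow H\hookrightarrow V'$ is a Gelfand triple, and $A(t)$ is the part in $H$ of uniformly bounded and coercive operators $\cA(t)\in\cB(V,V')$. H\"older continuity of $\cA$ of order greater than $\frac12$ is sufficient for maximal regularity~\cite{OS10}. Haak and Ouhabaz~\cite{HO15} weakened this, for $u_0=0$ and all $p$, to the condition $\int_0^T\omega(h)h^{-3/2}\d h<\infty$ on the modulus of continuity. For $p=2$, Dier and Zacher~\cite{DZ17} showed that $\cA\in\dot W^{\alpha,2}$ with $\alpha>\frac12$ suffices. Forms of bounded variation are treated in~\cite{Die15,Fac17b}. On the other hand, Fackler gave symmetric counterexamples in $C^{1/2}$~\cite{Fac17a} and in $\dot W^{1/2,q}$ for $q>2$~\cite[Example~8.1]{Fac18}. Counterexamples in divergence form are due to Bechtel, Mooney and Veraar~\cite{BMV24} and, with $C^{1/2}$-coefficients, to Niebel~\cite{Nie26}.

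The case $\cA\in\dot W^{1/2,2}$ was left open in~\cite{Fac18}. Arendt, Dier and Fackler~\cite[Section~10]{ADF17} posed it as a problem for symmetric forms, for forms with the uniform Kato square root property, and for arbitrary forms. Achache and Ouhabaz~\cite[Theorem~2.2]{AO19} proved maximal $L^2$-regularity in the second class under an additional hypothesis, which holds if $\int_0^T\omega(h)^2\frac{\d h}{h}<\infty$. For elliptic operators on $L^2$, Auscher and Egert~\cite{AE16} require that half a time derivative of the coefficients lies in BMO, uniformly in space.

On Banach spaces the classical results assume the H\"older type conditions of Acquistapace and Terreni~\cite{AT87,HM00,PS06}. Fackler~\cite[Theorem~5.5]{Fac18} replaced them by a Sobolev condition. He considers uniformly $\cR$-sectorial operators on a UMD space whose interpolation and extrapolation spaces $X_\theta$ and $X_{\theta-1}$ do not depend on $t$. Writing $\sigma=1-\theta$, he obtains maximal $L^p$-regularity if
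\[
 \cA\in\dot W^{\alpha,q}([0,T];\cB(X_\theta,X_{\theta-1})),\qquad \alpha>\sigma,\qquad q=\max\{p,1/\sigma\},
\]
where $\cA(t)$ is the extension of $A(t)$. Bechtel~\cite{Bec22} later traded time regularity for space regularity in the case of elliptic systems.

The purpose of this article is to find the exact range of Fackler's theorem. We work in a scale $F^\alpha_{q,\rho}$ of Triebel--Lizorkin classes with $\alpha\in(0,1)$, $q\in(1,\infty)$ and $\rho\in[1,\infty]$, which satisfies $\dot W^{\alpha,q}\subset F^\alpha_{q,q}$. If $X$ has type $r\in[1,2]$, we show that $\cA\in F^\alpha_{q,\rho}$ implies maximal $L^p$-regularity under the two conditions
\begin{gather}
 \alpha>\sigma,\quad\text{or}\quad \alpha=\sigma\ \text{ and }\ \rho\le r, \label{eq:C1}\\
 \alpha-\tfrac1q\ge\max\bigl\{0,\sigma-\tfrac1p\bigr\},\quad\text{with strict inequality if } p=\tfrac1\sigma. \label{eq:C2}
\end{gather}
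For $\alpha q=1$ the function $\cA$ need not be continuous. Conversely, whenever one of the conditions is violated there is a counterexample, which for $\rho=q$ lies in $\dot W^{\alpha,q}$.

For arbitrary forms, and for elliptic operators with VMO coefficients on $L^m(\Omega)$ with $1<m<\infty$, the same holds with $\sigma=\frac12$ and $r=2$. So in these two settings $\dot W^{\alpha,q}$-regularity guarantees maximal $L^p$-regularity precisely in the following cases:
\[
\begin{array}{ll}
 p<2: & \alpha>\frac12 \text{ and } \alpha q\ge1,\quad\text{or}\quad(\alpha,q)=(\frac12,2),\\[3pt]
 p=2: & \alpha>\frac12 \text{ and } \alpha q>1,\\[3pt]
 p>2: & \alpha>\frac12 \text{ and } \alpha-\frac1q\ge\frac12-\frac1p .
\end{array}
\]
The counterexamples are operators $-\divv(a\nabla\cdot)$ with a continuous, real, scalar coefficient. Hence all three parts of the problem in~\cite{ADF17} have a negative answer. We also show that the condition $\int\omega^2\frac{\d h}{h}<\infty$ from~\cite{AO19} is optimal for forms in $\dot W^{1/2,2}$. Finally, the Dini condition of~\cite{HO15} can be relaxed to $\int\omega^2h^{-2}\d h<\infty$ for all $p$, and this is sharp.

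In contrast to~\cite{Fac18}, we do not use the Acquistapace--Terreni representation formula. We commute the equation with a fractional time derivative, an idea used for $p=2$ in~\cite{AE16,DZ17}. Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:weak} constructs weak solutions, and Section~\ref{sec:comm} contains the commutator estimate. The abstract result is Theorem~\ref{thm:mr}, and its version for elliptic operators is Theorem~\ref{thm:elliptic}. The counterexamples are given in Section~\ref{sec:opt}.

\section{Admissible Families and Fractional Regularity}\label{sec:setting}

Throughout, $\theta\in(0,1)$, $\sigma=1-\theta$, and $Y\hookrightarrow X\hookrightarrow Z$ are complex UMD spaces with dense embeddings. For UMD spaces, type and $\cR$-boundedness see~\cite{HNVW}. We write $(\epsilon_j)$ for a Rademacher sequence, $M$ for the uncentered maximal operator, and $M_\nu\phi=(M\abs{\phi}^\nu)^{1/\nu}$.

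\begin{definition}\label{def:adm}
A bounded, Bochner measurable function $\cA$ from an interval to $\cB(Y,Z)$ is \emph{$\theta$-admissible} if $R(\lambda)=(\lambda+\cA(t))^{-1}\colon Z\to Y$ exists for all $t$ and all $\Re\lambda\ge0$, and if the sets
\begin{align*}
 \{R(\lambda)\}&\subset\cB(Z,Y), & \{\abs{\lambda}^\sigma R(\lambda)\}&\subset\cB(X,Y),\\
 \{\abs{\lambda}^\theta R(\lambda)\}&\subset\cB(Z,X), & \{\lambda R(\lambda)\}&\subset\cB(X),
\end{align*}
indexed by $\Re\lambda\ge0$, have $\cR$-bounds that are uniform in $t$. We denote by $A(t)$ the part of $\cA(t)$ in $X$.
\end{definition}

\begin{example}\label{ex:adm}
(a) Let $(A(t))$ be \emph{uniformly $\cR$-sectorial} on $X$, by which we mean that $\{(1+\abs\lambda)(\lambda+A(t))^{-1}:\Re\lambda\ge0\}$ is $\cR$-bounded uniformly in $t$. Let $X_{\gamma,A(t)}$, $\abs\gamma\le1$, be the associated complex interpolation and extrapolation spaces. The family is \emph{$\theta$-stable}~\cite[Definition~3.1]{Fac18} if $Y=X_{\theta,A(t)}$ and $Z=X_{\theta-1,A(t)}$ are independent of $t$, with uniformly equivalent norms. In this case the extensions $\cA(t)\colon Y\to Z$ satisfy the four bounds by~\cite[Lemma~3.5]{Fac18}. The spaces $Y$ and $Z$ inherit the UMD property and the type of $X$ by interpolation.

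(b) Uniformly bounded and coercive forms satisfy the four bounds with $\theta=\frac12$ and $(Y,X,Z)=(V,H,V')$. Indeed, bounded sets of operators between Hilbert spaces are $\cR$-bounded, and the norm bounds follow by testing the resolvent equation with its solution. The Kato square root property is not needed.
\end{example}

For $\mu\ge1$ let $\Lambda=(\mu+\partial_t)^\sigma$ be the Fourier multiplier with symbol $(\mu+i\xi)^\sigma$. Its inverse is the convolution with
\[
 G_\mu(t)=\Gamma(\sigma)^{-1}t^{\sigma-1}e^{-\mu t}\one_{t>0}.
\]
For a Banach space $E$ we abbreviate $L^p(E)=L^p(\IR;E)$ and put $H^{\sigma,p}(E)=\Lambda^{-1}L^p(E)$.

\begin{lemma}\label{lem:frozen}
Let $\cA$ be $\theta$-admissible, $B=\cA(t_0)$, $\mu\ge1$ and $p\in(1,\infty)$. Then $T_B=(\partial_t+\mu+B)^{-1}$ is bounded as an operator
\[
 L^p(Z)\to L^p(Y),\qquad L^p(X)\to H^{\sigma,p}(Y),\qquad L^p(X)+H^{\sigma,p}(Z)\to W^{1,p}(X).
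\]
The first bound is uniform in $\mu$ and $t_0$. The convolution kernel of $T_B$ is $k(h)=e^{-h(\mu+B)}\one_{h>0}$, and for $h>0$ it satisfies, uniformly in $\mu$ and $t_0$,
\begin{equation}\label{eq:kernel}
 \norm{k(h)}_{\cB(Z,Y)}\lesssim h^{-1}e^{-\mu h},\qquad \norm{k'(h)}_{\cB(Z,Y)}\lesssim h^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\mu+i\xi$ and $n(\xi)=\lambda^\gamma R(\lambda)$. Then $\xi n'(\xi)=\frac{i\xi}{\lambda}n(\xi)(\gamma-\lambda R(\lambda))$. The operators $\lambda R(\lambda)=I-BR(\lambda)$ are $\cR$-bounded both on $X$ and on $Z$. By the operator-valued Mikhlin theorem~\cite{Wei01}, the four symbols with $\gamma=0,\sigma,\theta,1$ are therefore $L^p$-multipliers between the spaces listed in Definition~\ref{def:adm}. Since $\lambda R(\lambda)=\lambda^\theta R(\lambda)\lambda^\sigma$, this gives all the mapping properties. The bounds~\eqref{eq:kernel} hold because $-B$ generates a bounded analytic semigroup on $Z$ and $\norm{y}_Y\lesssim\norm{By}_Z$.
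\end{proof}

We measure regularity in time by a functional of the kind introduced by Strichartz~\cite{Str67}.

\begin{definition}
Let $J$ be an interval, $(\cM,\abs{\cdot})$ a Banach space and $B\colon J\to\cM$ bounded and Bochner measurable. For $\alpha\in(0,1)$ and $\rho\in[1,\infty]$ put
\[
 o(t,h)=\frac1h\int_{J\cap(t-h,t+h)}\abs{B(s)-B(t)}\d s,\qquad
 S^\alpha_\rho B(t)=\norm{h^{-\alpha}o(t,h)}_{L^\rho((0,\infty),\frac{\d h}{h})}.
\]
We write $B\in F^\alpha_{q,\rho}(J;\cM)$ if $S^\alpha_\rho B\in L^q(J)$. As usual, $B\in\dot W^{\alpha,q}(J;\cM)$ means that $\int_J\int_J\abs{B(t)-B(s)}^q\abs{t-s}^{-1-\alpha q}\d s\d t<\infty$.
\end{definition}

Since $h\,o(t,h)$ is non-decreasing in $h$, the quantity $S^\alpha_\rho B(t)$ is comparable to the $\ell^\rho$-norm of $(2^{j\alpha}o(t,2^{-j}))_{j\in\mathbb Z}$. In particular, the classes increase with $\rho$. Averaging the triangle inequality over the points between $s$ and $t$ gives
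\begin{equation}\label{eq:haj}
 \abs{B(t)-B(s)}\lesssim\abs{t-s}^\alpha\bigl(S^\alpha_\rho B(t)+S^\alpha_\rho B(s)\bigr),
\end{equation}
and hence, for intervals $I\subset J$,
\begin{equation}\label{eq:meanosc}
 \fint_I\fint_I\abs{B(t)-B(s)}\d s\d t\lesssim\abs{I}^\alpha\fint_I S^\alpha_\rho B\le\abs I^{\alpha-1/q}\norm{S^\alpha_\rho B}_{L^q(I)}.
\end{equation}
By Campanato's criterion, $B$ has a H\"older continuous representative if $\alpha q>1$. In that case we always assume that this representative has been chosen.

\begin{lemma}\label{lem:emb}
Let $J=[0,T]$ and $q,\tilde q\in(1,\infty)$. Then $\dot W^{\alpha,q}\subset F^\alpha_{q,q}$ for bounded functions. If $0<\beta<\alpha$ and $\beta-1/\tilde q\le\alpha-1/q$, then $F^\alpha_{q,\infty}\subset F^\beta_{\tilde q,1}$.
\end{lemma}

\begin{proof}
The first inclusion follows from Jensen's inequality and Fubini's theorem. For the second, let $F=\one_JS^\alpha_\infty B$ and $h_j=2^{-j}T$. At a Lebesgue point $t$ of $B$ we telescope the averages of $B$ over $J\cap(t-h_k,t+h_k)$. By~\eqref{eq:meanosc} this gives
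\[
 o(t,h_j)\lesssim\sum_{k\ge j}h_k^{\alpha-1}\int_{\abs{s-t}<h_k}F(s)\d s.
\]
Multiplying by $h_j^{-\beta}$ and summing over $j\ge0$, we get $S^\beta_1B(t)\lesssim\int\abs{t-s}^{\alpha-\beta-1}F(s)\d s$. The Hardy--Littlewood--Sobolev inequality completes the proof.
\end{proof}

\begin{definition}
A Banach space $(\cM,\abs\cdot)$ that is continuously embedded in $\cB(Y,Z)$ \emph{acts with type $r\in[1,2]$} if for all finite families $B_j\in\cM$ and all $y\in Y$
\begin{equation}\label{eq:type}
 \IE\Bigl\lVert\sum_j\epsilon_jB_jy\Bigr\rVert_Z\lesssim\Bigl(\sum_j\abs{B_j}^r\Bigr)^{1/r}\norm{y}_Y .
\end{equation}
\end{definition}

If $Z$ has type $r$, then $\cM=\cB(Y,Z)$ acts with type $r$. Smaller spaces will be useful for elliptic operators.

\section{Existence and Uniqueness of Weak Solutions}\label{sec:weak}

We begin with solvability in $Z$. For continuous $\cA$ this is due to Pr\"uss and Schnaubelt~\cite{PS01}. We need it under vanishing mean oscillation in time, and we adapt Krylov's sharp function method~\cite{Kry07}. Put
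\[
 \cE(J)=L^p(J;Y)\cap W^{1,p}(J;Z),\qquad \cP_\mu=\partial_t+\mu+\cA(\cdot),
\]
and $\osc(\delta)=\sup_{\abs I\le\delta}\fint_I\fint_I\norm{\cA(t)-\cA(s)}\d s\d t$.

\begin{proposition}\label{prop:weak}
Let $p\in(1,\infty)$, and let $\cA$ be $\theta$-admissible on $\IR$ with $\osc(\delta)\to0$ as $\delta\to0$. Then there are $\mu_0,C\ge1$ such that for all $\mu\ge\mu_0$, all $J=(-\infty,b)$ with $b\le\infty$, and all $u\in\cE(J)$
\begin{equation}\label{eq:apriori}
 \norm{u}_{L^p(J;Y)}\le C\norm{\cP_\mu u}_{L^p(J;Z)}.
\end{equation}
Moreover, $\cP_\mu\colon\cE(\IR)\to L^p(Z)$ is an isomorphism for $\mu\ge\mu_0$.
\end{proposition}

\begin{proof}
Fix $1<p_0<p_1<p$ and define $p_2$ by $1/p_2=1/p_0-1/p_1$. Let $g=\cP_\mu u$, and extend $u$ and $g$ by zero. For every value $B$ of $\cA$ we have $u=T_Bh$ on $J$, where $h=g+(B-\cA)u$. Indeed, the difference is a bounded solution of $\dot z+(\mu+B)z=0$ on $J$, and so it vanishes.

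Let $I\subset J$ be an interval with $\abs I\le1/\mu$. Let $I_k$ be the interval of length $2^k\abs I$ with the same right endpoint. We apply the $L^{p_0}$-bound for $T_B$ to $\one_{I_1}h$ and the kernel bounds~\eqref{eq:kernel} to the remainder. This gives
\begin{equation}\label{eq:cz}
 \fint_I\fint_I\norm{u(t)-u(s)}_Y\d s\d t\lesssim\sum_{k\ge1}2^{-k}\Bigl(\fint_{I_k}\norm{h}_Z^{p_0}\Bigr)^{1/p_0}.
\end{equation}
If $\abs I=1/\mu$, the exponential factor in~\eqref{eq:kernel} shows that $\fint_I\norm{u}_Y$ obeys the same bound.

Given $n\in\IN$, choose $B=\cA(t_0)$ with $t_0\in I_n$ and $\fint_{I_n}\norm{\cA-B}\le\osc(2^n/\mu)$. Since $\cA$ is bounded, $\fint_{I_k}\norm{\cA-B}^{p_2}$ is bounded for all $k$, and it is $O(2^n\osc(2^n/\mu))$ for $k\le n$. By H\"older's inequality the right hand side of~\eqref{eq:cz} is at most $C\inf_I\Psi$, where
\[
 \Psi=M_{p_0}\norm{g}_Z+\epsilon M_{p_1}\norm{u}_Y,\qquad
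 \epsilon=\bigl(2^n\osc(2^n/\mu)\bigr)^{1/p_2}+2^{-n}.
\]
An interval $I\subset J$ longer than $1/\mu$ can be covered, with overlap at most two, by subintervals of length $1/\mu$. For such $I$ we thus have $\fint_I\norm{u}_Y\lesssim\fint_I\Psi$. Altogether, the sharp function of $\norm{u}_Y$ relative to $J$ is at most $CM\Psi$. The dyadic Fefferman--Stein inequality on $J$ and the maximal theorem yield
\[
 \norm{u}_{L^p(J;Y)}\le C\norm{g}_{L^p(J;Z)}+C\epsilon\norm{u}_{L^p(J;Y)},
\]
with $C$ independent of $n$ and $\mu$. Choosing first $n$ and then $\mu_0$ large proves~\eqref{eq:apriori}.

It follows that $\cP_\mu$ is injective on $\cE(\IR)$ and has closed range. If $v\in L^{p'}(Z^*)$ annihilates the range, then $-\dot v+\mu v+\cA^*v=0$, and in particular $v\in W^{1,p'}(Y^*)$. The proof of~\eqref{eq:apriori} used only the first mapping property in Lemma~\ref{lem:frozen}, the bounds~\eqref{eq:kernel} and the oscillation of $\cA$. All of these pass to $t\mapsto\cA(-t)^*\in\cB(Z^*,Y^*)$. After enlarging $\mu_0$ we conclude that $v=0$.
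\end{proof}

From now on, a function $\cA$ on $[0,T]$ is extended to an even and $2T$-periodic function on $\IR$. If the extension satisfies the hypotheses of Proposition~\ref{prop:weak}, then the problem
\begin{equation}\label{eq:weak}\tag{WNACP}
 \dot u+\cA(\cdot)u=f,\qquad u(0)=u_0
\end{equation}
has at most one solution in $\cE(0,T)$. To see this, multiply the difference of two solutions by $e^{-\mu t}$, extend it by zero to $t<0$, and use~\eqref{eq:apriori} with $b=T$. A solution of~\eqref{eq:nacp} in $W^{1,p}([0,T];X)$ lies in $\cE(0,T)$, because $u=\cA(\cdot)^{-1}(f-\dot u)$.

\section{A Commutator Estimate}\label{sec:comm}

Fix $p\in(1,\infty)$. For a measurable function $V\ge0$ on $\IR$, let $\kappa_\mu(V)\in[0,\infty]$ be the norm of $\phi\mapsto V\cdot(G_\mu*\phi)$ on $L^p(\IR)$. The next proposition is the central step of the proof.

Pointwise multipliers on vector-valued Bessel potential spaces were studied by Meyries and Veraar~\cite{MV15}. We need a commutator bound that is small even if the multiplier is not small in $L^\infty$, and that does not assume an $\cR$-bounded range.

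\begin{proposition}\label{prop:comm}
Let $\cM$ act with type $r$. Let $B\colon\IR\to\cM$ be Bochner measurable with $\abs{B}\le K$ and $\kappa=\kappa_\mu(S^\sigma_rB)<\infty$. Then $Bu\in H^{\sigma,p}(Z)$ for all $u\in H^{\sigma,p}(Y)$, and for all $\delta\in(0,1]$
\[
 \norm{\Lambda(Bu)-B\Lambda u}_{L^p(Z)}\le C\bigl(\delta^\gamma+\kappa/\delta\bigr)\norm{\Lambda u}_{L^p(Y)}.
\]
The constants $C,\gamma>0$ depend only on $p$, $\sigma$, $K$ and the spaces.
\end{proposition}

\begin{proof}
Replacing $B$ by $B(\cdot/\mu)$ and $\mu$ by $1$ does not change $\kappa$, so we may assume that $\mu=1$. Fix $\nu\in(1,\min\{p,2\})$, let $\gamma=1-1/\nu$, and put
\[
 g=\Lambda u,\quad g_1=M\norm{g}_Y,\quad W=M_\nu g_1,\quad U=G_1*g_1,\quad V=S^\sigma_rB.
\]
Then $g_1\le W$ and $\norm{u}_Y\le M\norm{u}_Y\le U$ almost everywhere, and
\begin{equation}\label{eq:UW}
 \norm{W}_p\lesssim\norm{g}_{L^p(Y)},\qquad\norm{VU}_p\lesssim\kappa\norm{g}_{L^p(Y)}.
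\end{equation}
We also have
\begin{equation}\label{eq:udiff}
 \norm{u(t)-u(s)}_Y\lesssim\abs{t-s}^\sigma(g_1(t)+g_1(s)).
\end{equation}
This follows by splitting the convolution $u=G_1*g$ at distance $2\abs{t-s}$ from $t$, and using $G_1(y)\lesssim\abs y^{\sigma-1}$ on the near part and $\abs{G_1'(y)}\lesssim\abs y^{\sigma-2}$ on the far part.

Let $(\Delta_j)_{j\ge0}$ be a smooth inhomogeneous Littlewood--Paley decomposition, $\Delta_{-1}=0$, and $\Lambda_j=\Lambda(\Delta_{j-1}+\Delta_j+\Delta_{j+1})$. The kernels of $\Delta_j$ and of $2^{-j\sigma}\Lambda_j$ are $O(2^j(1+2^j\abs h)^{-5})$. Put
\[
 w_j(h)=2^j(1+2^j\abs h)^{-4},\qquad d_j(t)=\int w_j(h)\abs{B(t-h)-B(t)}\d h.
\]
Then $d_j(t)\lesssim\sum_{k\ge0}2^{-3k}o(t,2^{k-j})$, and so
\begin{equation}\label{eq:dj}
 \Bigl(\sum_j(2^{j\sigma}d_j)^r\Bigr)^{1/r}\lesssim V,\qquad d_j\lesssim\min\{1,2^{-j\sigma}V\}.
\end{equation}
Denoting the kernel of $\Lambda_j$ by $\ell_j$, we decompose
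\[
 [\Delta_j\Lambda,B]u=\Delta_j[\Lambda_j,B]u+[\Delta_j,B]\Lambda_ju=\Delta_j(B_ju+E_j)+E_j',
\]
where $E_j'=[\Delta_j,B]\Lambda_ju$ and
\begin{align*}
 B_j(t)&=\int\ell_j(h)\bigl(B(t-h)-B(t)\bigr)\d h,\\
 E_j(t)&=\int\ell_j(h)\bigl(B(t-h)-B(t)\bigr)\bigl(u(t-h)-u(t)\bigr)\d h.
\end{align*}

We claim that
\begin{equation}\label{eq:errors}
 \norm{E_j}_Z+\norm{E_j'}_Z\lesssim\min\{2^{j\sigma}U,\ d_j^\gamma W\}.
\end{equation}
For $E_j$, the first bound follows from the boundedness of $B$. For the second we use~\eqref{eq:udiff} and H\"older's inequality with respect to $w_j(h)\d h$:
\[
 \norm{E_j(t)}_Z\lesssim d_j(t)^\gamma\Bigl(\int w_j(h)(2^j\abs h)^{\sigma\nu}\bigl(g_1(t)+g_1(t-h)\bigr)^\nu\d h\Bigr)^{1/\nu}\lesssim d_j(t)^\gamma W(t).
\]
For $E_j'$, note that $(w_j*\phi)(t-h)\lesssim(1+2^j\abs h)M\phi(t)$ for $\phi\ge0$. Since $\Lambda_ju=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})g$, this gives
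\[
 \norm{(\Lambda_ju)(t-h)}_Y\lesssim(1+2^j\abs h)\min\{2^{j\sigma}U(t),g_1(t)\}.
\]
Hence $\norm{E_j'}_Z\lesssim d_j\min\{2^{j\sigma}U,g_1\}$, and~\eqref{eq:errors} follows.

For fixed $t$ we use the first bound in~\eqref{eq:errors} if $2^{-j\sigma}V(t)>\delta$, and the second bound together with~\eqref{eq:dj} otherwise. Summing two geometric series, we obtain
\begin{equation}\label{eq:errsum}
 \sum_j\bigl(\norm{E_j}_Z+\norm{E_j'}_Z\bigr)\lesssim\delta^{-1}VU+\delta^\gamma W.
\end{equation}

Since $Z^*$ is a UMD space, the operators $\sum_j\epsilon_j\Delta_j^*$ are uniformly bounded on $L^{p'}(Z^*)$ by the Mikhlin theorem. By duality, finite sums satisfy
\[
 \Bigl\lVert\sum_j\Delta_jF_j\Bigr\rVert_{L^p(Z)}^p\lesssim\int_\IR\IE\Bigl\lVert\sum_j\epsilon_jF_j(t)\Bigr\rVert_Z^p\d t .
\]
We apply this to $F_j=B_ju+E_j$. As $\abs{B_j}\lesssim2^{j\sigma}d_j$, Kahane's inequality, \eqref{eq:type} and~\eqref{eq:dj} give
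\[
 \Bigl(\IE\Bigl\lVert\sum_j\epsilon_jB_j(t)u(t)\Bigr\rVert_Z^p\Bigr)^{1/p}\lesssim V(t)U(t).
\]
Together with~\eqref{eq:errsum} and~\eqref{eq:UW}, this shows that $\Pi_n=\sum_{j\le n}\Delta_j$ satisfies
\[
 \norm{\Pi_n\Lambda(Bu)-B\Pi_ng}_{L^p(Z)}\lesssim(\delta^\gamma+\kappa/\delta)\norm{g}_{L^p(Y)}
\]
uniformly in $n$. Now $B\Pi_ng\to Bg$ in $L^p(Z)$, and $\Pi_n\Lambda(Bu)\to\Lambda(Bu)$ as distributions. The assertion follows from the reflexivity of $L^p(Z)$.
\end{proof}

It remains to estimate $\kappa_\mu$. We write $\norm{V}_{q,\mathrm{unif}}=\sup_{\abs I=1}\norm{V}_{L^q(I)}$ and consider finite exponents with
\begin{equation}\label{eq:q}
 q\ge\max\{p,1/\sigma\},\qquad\text{and}\qquad q>1/\sigma\ \text{ if }\ p=1/\sigma.
\end{equation}

\begin{lemma}\label{lem:kappa}
Assume~\eqref{eq:q} and let $\mu\ge1$.
\begin{enumerate}
\item One has $\kappa_\mu(V)\lesssim\mu^{1/q-\sigma}\norm{V}_{q,\mathrm{unif}}$.
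\item If $V\in L^q_{\mathrm{loc}}(\IR)$ is periodic, then $\kappa_\mu(V)\to0$ as $\mu\to\infty$.
\item If $p<1/\sigma$, then $\kappa_\mu(\abs{\cdot-t_0}^{-\sigma})$ is bounded uniformly in $t_0$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/\tilde p=1/p-1/q$ and $n\in\IN_0$. Convolution with $\one_{[n,n+1)}G_\mu$ maps $L^p$ to $L^{\tilde p}$ with norm $O(e^{-n/2}\mu^{1/q-\sigma})$. This is Young's inequality if $q>1/\sigma$, and the Hardy--Littlewood--Sobolev inequality if $q=1/\sigma>p$. On a unit interval this convolution only sees the values on an interval of length two. We apply H\"older's inequality on each unit interval, sum the $p$-th powers, and then sum over $n$. This gives (a).

Since $\norm{G_\mu}_1=\mu^{-\sigma}$, part (a) implies $\kappa_\mu(V)\le C\norm{V\one_{V>N}}_{q,\mathrm{unif}}+N\mu^{-\sigma}$ for every $N$. This gives (b). Part (c) is the fractional Hardy inequality
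\[
 \bigl\lVert\abs{t}^{-\sigma}(\abs{\cdot}^{\sigma-1}*\phi)\bigr\rVert_p\lesssim\norm{\phi}_p,\qquad 1<p<1/\sigma.\qedhere
\]
\end{proof}

\section{Maximal Regularity Results under Critical Regularity}\label{sec:mr}

We can now prove the abstract result.

\begin{theorem}\label{thm:mr}
Let $\cA$ be $\theta$-admissible on $[0,T]$, and let $\cM$ act with type $r$. Let $p,q\in(1,\infty)$, $\alpha\in(0,1)$ and $\rho\in[1,\infty]$ satisfy~\eqref{eq:C1} and~\eqref{eq:C2}. If $\cA\in F^\alpha_{q,\rho}([0,T];\cM)$, then \eqref{eq:nacp} has maximal $L^p$-regularity. Moreover, $u(t)\in(D(A(t)),X)_{1/p,p}$ for every $t\in[0,T]$.

If $\alpha q>1$, the constant in the maximal regularity estimate depends on $\cA$ only through the bounds in Definition~\ref{def:adm}, $\sup\abs{\cA}$ and $\norm{S^\alpha_\rho\cA}_q$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:emb} we may assume that $\alpha=\sigma$, $\rho=r$ and that~\eqref{eq:q} holds. If $\alpha q>1$ originally, we can retain $q>1/\sigma$.

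Let $V$ be the functional $S^\sigma_r\cA$ of the even periodic extension. The map that folds $\IR$ onto $[0,T]$ is $1$-Lipschitz, and at most three-to-one on intervals of length $2T$. Hence on $[0,T]$ the function $V$ is dominated by a multiple of the original functional plus a constant. So $V$ is periodic and belongs to $L^q_{\mathrm{loc}}(\IR)$.

By~\eqref{eq:meanosc} we have $\osc(\delta)\to0$. Thus Proposition~\ref{prop:weak} applies, and solutions are unique. By Proposition~\ref{prop:comm} and Lemma~\ref{lem:kappa}(b), the operator
\[
 \mathcal C=[\Lambda,\cA]\Lambda^{-1}\colon L^p(Y)\to L^p(Z)
\]
tends to zero in norm as $\mu\to\infty$. We fix $\mu\ge\mu_0$ such that $\cP_\mu^{-1}\mathcal C$ has norm at most $\frac12$ on $L^p(Y)$. If $q>1/\sigma$, then \eqref{eq:meanosc} and Lemma~\ref{lem:kappa}(a) show that $\mu$ can be chosen in terms of the stated quantities. All the estimates below then have the asserted dependence.

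\emph{Step 1: $\cP_\mu^{-1}$ maps $L^p(X)+H^{\sigma,p}(Z)$ boundedly into $H^{\sigma,p}(Y)\cap W^{1,p}(X)$.}
First let $g\in H^{\sigma,p}(Z)$. A Neumann series provides $v\in\cE(\IR)$ with $\cP_\mu v+\mathcal Cv=\Lambda g$. Then $u=\Lambda^{-1}v\in\cE(\IR)$ satisfies $\Lambda\cP_\mu u=\cP_\mu v+\mathcal Cv=\Lambda g$. Hence $\cP_\mu^{-1}g=u\in H^{\sigma,p}(Y)$.

Next let $g\in L^p(X)$ and $B=\cA(0)$. By Lemma~\ref{lem:frozen} we have $T_Bg\in H^{\sigma,p}(Y)$, so $(B-\cA)T_Bg\in H^{\sigma,p}(Z)$ by Proposition~\ref{prop:comm}. The first case now gives
\[
 \cP_\mu^{-1}g=T_Bg+\cP_\mu^{-1}(B-\cA)T_Bg\in H^{\sigma,p}(Y).
\]
In both cases $u=\cP_\mu^{-1}g$ satisfies $u=T_B(g+(B-\cA)u)$ with $(B-\cA)u\in H^{\sigma,p}(Z)$. Lemma~\ref{lem:frozen} therefore yields $u\in W^{1,p}(X)$.

\emph{Step 2: For $t_0\in[0,T]$, the function $B_0=\one_{(-\infty,t_0)}(\cA-\cA(t_0))$ multiplies $H^{\sigma,p}(Y)$ boundedly into $H^{\sigma,p}(Z)$.}
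Put $H(t)=\abs{\cA(t)-\cA(t_0)}\abs{t-t_0}^{-\sigma}$ and $t^*=2t_0-t$. An interval $(t-h,t+h)$ contains $t_0$ only if $h>\abs{t-t_0}$. Hence $S^\sigma_rB_0(t)\lesssim V(t)+H(t)$ for $t<t_0$. For $s<t_0<t$ we have $\abs{s-t^*}\le\abs{s-t}$ and
\[
 \abs{B_0(s)-B_0(t)}\le\abs{\cA(s)-\cA(t^*)}+\abs{\cA(t^*)-\cA(t_0)}.
\]
Hence $S^\sigma_rB_0(t)\lesssim V(t^*)+H(t^*)$ for $t>t_0$.

By Proposition~\ref{prop:comm} it suffices to bound $\kappa_\mu$ for $V$, $H$ and their reflections. For $V$ we use Lemma~\ref{lem:kappa}(a). If $p<1/\sigma$, then $H\lesssim\abs{\cdot-t_0}^{-\sigma}$ and Lemma~\ref{lem:kappa}(c) applies. Otherwise $q>1/\sigma$ and $\cA$ is continuous. Telescoping~\eqref{eq:haj} along the points $t_0+2^{-k}y$ then gives
\[
 H(t_0+y)\lesssim\sum_{k\ge0}2^{-k\sigma}V(t_0+2^{-k}y).
\]
The $k$-th term has norm $O(2^{k(1/q-\sigma)})$ in $L^q(-1,1)$, and $H(t_0+y)$ is bounded for $\abs y\ge1$. So $\norm{H}_{q,\mathrm{unif}}<\infty$, and Lemma~\ref{lem:kappa}(a) applies again.

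\emph{Step 3: Existence.}
Let $f$ and $u_0$ be given. By the trace method~\cite[Proposition~1.2.10]{Lun95} and reflection, there is $w\in W^{1,p}(X)\cap L^p(D(A(0)))$ with $w(0)=u_0$ whose norm is controlled by that of $u_0$. Put $g_0=\dot w+(\mu+A(0))w\in L^p(X)$. Then $w=T_{\cA(0)}g_0\in H^{\sigma,p}(Y)$. Since $\cP_\mu w=g_0+(\cA-\cA(0))w$, Step~2 shows that
\[
 g=\one_{(-\infty,0)}\cP_\mu w+\one_{(0,T)}e^{-\mu t}f\in L^p(X)+H^{\sigma,p}(Z).
\]
By Step~1, $v=\cP_\mu^{-1}g$ lies in $H^{\sigma,p}(Y)\cap W^{1,p}(X)$. By~\eqref{eq:apriori} with $b=0$, it agrees with $w$ on $(-\infty,0]$. Hence $u=e^{\mu t}v$ solves~\eqref{eq:weak} on $[0,T]$. Moreover, $\cA(\cdot)u=f-\dot u\in L^p([0,T];X)$, so $u$ solves~\eqref{eq:nacp} and satisfies the required estimate.

\emph{Step 4: Traces.}
Let $t_0\in[0,T]$. By Step~2 and Lemma~\ref{lem:frozen}, the function
\[
 z=T_{\cA(t_0)}\bigl(\one_{(-\infty,t_0)}(g+(\cA(t_0)-\cA)v)\bigr)
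\]
belongs to $W^{1,p}(X)$. It agrees with $v$ on $(-\infty,t_0]$. On $(t_0,\infty)$ it solves $\dot z+(\mu+\cA(t_0))z=0$, so $z\in L^p((t_0,\infty);D(A(t_0)))$. The trace method gives $v(t_0)=z(t_0)\in(D(A(t_0)),X)_{1/p,p}$.
\end{proof}

In view of Example~\ref{ex:adm} and Lemma~\ref{lem:emb} we obtain two corollaries. For $r=1$ the first already contains~\cite[Theorem~5.5]{Fac18} for all $\theta\in(0,1)$.

\begin{corollary}\label{cor:stable}
Let $(A(t))_{t\in[0,T]}$ be $\theta$-stable and uniformly $\cR$-sectorial on a UMD space of type $r$. Assume~\eqref{eq:C1} and~\eqref{eq:C2}. If $\cA\in F^\alpha_{q,\rho}([0,T];\cB(X_\theta,X_{\theta-1}))$, and in particular if $\rho=q$ and $\cA\in\dot W^{\alpha,q}$, then \eqref{eq:nacp} has maximal $L^p$-regularity.
\end{corollary}

\begin{corollary}\label{cor:form}
A bounded coercive non-autonomous form has maximal $L^p$-regularity on $H$ if $\cA\in F^\alpha_{q,\rho}([0,T];\cB(V,V'))$ and \eqref{eq:C1}, \eqref{eq:C2} hold with $\sigma=\frac12$ and $r=2$. In particular, it has maximal $L^p$-regularity
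\begin{enumerate}
\item for all $p\in(1,2)$ if $\cA\in\dot W^{1/2,2}([0,T];\cB(V,V'))$,
\item for all $p\in(1,\infty)$ if the modulus of continuity $\omega$ of $\cA$ satisfies $\int_0^T\omega(h)^2h^{-2}\d h<\infty$.
\end{enumerate}
\end{corollary}

For (b), note that $o(t,h)\le2\omega(h)$, so that $S^{1/2}_2\cA$ is bounded.

\section{Non-Autonomous Maximal Regularity for Elliptic Operators}\label{sec:elliptic}

For $m<2$ the space $L^m$ has only type $m$. For differential operators this causes no loss.

\begin{theorem}\label{thm:elliptic}
Let $\Omega\subset\IR^d$ be a bounded $C^1$-domain and $m\in(1,\infty)$. Let $a\colon[0,T]\to L^\infty(\Omega;\IC^{d\times d})$ be bounded, and suppose that $\Re a(t,x)\xi\cdot\bar\xi\ge\delta\abs\xi^2$ for some $\delta>0$ and all $\xi\in\IC^d$. Suppose further that the functions $a(t,\cdot)$ lie in $\mathrm{VMO}(\Omega)$ with a common modulus. If $a\in F^\alpha_{q,\rho}([0,T];L^\infty)$ and \eqref{eq:C1}, \eqref{eq:C2} hold with $\sigma=\frac12$ and $r=2$, then the Dirichlet realizations of $-\divv(a(t)\nabla\cdot)$ have maximal $L^p$-regularity on $L^m(\Omega)$.
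\end{theorem}

\begin{proof}
We use the following fact about the frozen operators, established in~\cite[Theorem~6.2 and the proofs of Corollary~5.8 and Theorem~6.4]{Fac18}. For sufficiently large $\lambda_0$, the operators $\lambda_0-\divv(a(t)\nabla\cdot)$ on $L^m(\Omega)$ are uniformly $\cR$-sectorial and $\frac12$-stable, with $Y=W_0^{1,m}(\Omega)$ and $Z=W^{-1,m}(\Omega)$.

Let $\cM$ consist of the operators $c-\divv(b\nabla\cdot)$ with $c\in\IC$ and $b\in L^\infty(\Omega;\IC^{d\times d})$, equipped with the quotient norm induced by $\abs c+\norm{b}_\infty$. By Khintchine's inequality,
\[
 \IE\Bigl\lVert\sum_j\epsilon_jb_j\nabla y\Bigr\rVert_m\lesssim\Bigl\lVert\Bigl(\sum_j\abs{b_j\nabla y}^2\Bigr)^{1/2}\Bigr\rVert_m\lesssim\Bigl(\sum_j\norm{b_j}_\infty^2\Bigr)^{1/2}\norm{\nabla y}_m .
\]
The same bound holds for the terms of order zero, so $\cM$ acts with type $2$. We apply Theorem~\ref{thm:mr} and remove the shift by multiplying the solution by $e^{\lambda_0t}$.
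\end{proof}

\section{Optimality of the Results}\label{sec:opt}

We now show that no parameters can be added to~\eqref{eq:C1} and~\eqref{eq:C2}. In this section $\Omega\subset\IR^d$ is an arbitrary bounded $C^1$-domain, and $m\in(1,\infty)$ is arbitrary as well. A \emph{scalar coefficient} is a continuous function $a\colon[0,T]\times\overline\Omega\to(0,\infty)$, and we associate with it the Dirichlet realizations of $-\divv(a(t)\nabla\cdot)$ on $L^m(\Omega)$. Such coefficients satisfy the spatial hypotheses of Theorem~\ref{thm:elliptic}. For $m=2$ they define symmetric forms.

\begin{theorem}\label{thm:opt}
Let $p,q\in(1,\infty)$, $\alpha\in(0,1)$ and $\rho\in[1,\infty]$.
\begin{enumerate}
\item Let $\theta\in(0,1)$ and $r\in(1,2]$. If \eqref{eq:C1} or~\eqref{eq:C2} fails, there is a $\theta$-stable, uniformly $\cR$-sectorial family on $\ell^r$ without maximal $L^p$-regularity for which $\cA$ is continuous and lies in $F^\alpha_{q,\rho}([0,T];\cB(X_\theta,X_{\theta-1}))$.
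\item If \eqref{eq:C1} or~\eqref{eq:C2} fails for $\sigma=\frac12$ and $r=2$, there is a scalar coefficient $a\in F^\alpha_{q,\rho}([0,T];L^\infty(\Omega))$ without maximal $L^p$-regularity.
\end{enumerate}
If $\rho=q$, both examples can be chosen in $\dot W^{\alpha,q}$.
\end{theorem}

If the conditions fail for $r=1$, they also fail for some $r>1$. So they are sharp for the class of all UMD spaces, too. The second theorem shows that Corollary~\ref{cor:form}(b) and the Dini condition in~\cite{AO19} are sharp.

\begin{theorem}\label{thm:moduli}
Let $T=1$, and let $\omega\colon[0,1]\to[0,\infty)$ be continuous and non-decreasing with $\omega(0)=0$.
\begin{enumerate}
\item Suppose that $\omega(h)h^{-\epsilon}$ is non-decreasing and $\omega(h)h^{\epsilon-1}$ is non-increasing for some $\epsilon>0$, and that $\int_0^1\omega(h)^2h^{-2}\d h=\infty$. Then there is a scalar coefficient with $\norm{a(t)-a(s)}_\infty\lesssim\omega(\abs{t-s})$ that has maximal $L^p$-regularity for no $p$.
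\item Suppose that $\omega$ is concave and $\int_0^1\omega(h)^2\frac{\d h}{h}=\infty$. Then there is a scalar coefficient $a\in\dot W^{1/2,2}([0,1];L^\infty(\Omega))$ with $\norm{a(t)-a(s)}_\infty\lesssim\omega(\abs{t-s})$ that does not have maximal $L^2$-regularity.
\end{enumerate}
\end{theorem}

Affine changes of $t$ and $x$ only multiply the operators by a constant. We may therefore assume that $T=1$ and $[0,\pi]^d\subset\Omega$. All examples will have continuous $\cA$, so solutions of~\eqref{eq:weak} are unique by Section~\ref{sec:weak}. Consequently, maximal $L^p$-regularity implies
\begin{equation}\label{eq:test}
 \norm{\dot u}_{L^p([0,1];X)}\le C\norm{\dot u+\cA(\cdot)u}_{L^p([0,1];X)}
\end{equation}
for every $u\in\cE(0,1)$ with $u(0)=0$ for which the right hand side is finite.

\subsection{Two constructions}

The first lemma transfers periodic examples in one variable to $\Omega$. Norms of periodic functions are normalized norms over a period.

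\begin{lemma}\label{lem:transfer}
Let $a\in C([0,1]\times\IR)$ be positive and periodic in $x$. Let $U\colon[0,1)\times\IR\to\IR$ be such that $U-x$ is odd and $\frac\pi2$-periodic in $x$, and such that $U$ and $w=\partial_xU>0$ are continuous. Assume that $\norm{w}_\infty^2\in L^p(0,1)$ and $F=\partial_tU-\partial_x(aw)\in L^p(L^m)$. If the scalar coefficient $a(t,x_1)$ has maximal $L^p$-regularity, then
\[
 \norm{\eta\,\partial_tU}_{L^p(L^m)}\lesssim N^{-1}\norm{\dot\eta}_p+N\bigl\lVert\eta\norm{w}_\infty^2\bigr\rVert_p+\norm{\eta F}_{L^p(L^m)}
\]
for all $N\ge1$ and all $\eta\in C^1([0,1])$ with $\eta(0)=0$.
\end{lemma}

\begin{proof}
The function $U(t,\cdot)$ is increasing and fixes the multiples of $\frac\pi4$. Choose $\chi\in C_c^\infty(0,\pi)$ with $\chi=1$ on $[\frac\pi4,\frac{3\pi}4]$, and put
\[
 \Phi(y)=\chi(y)e^{iNy},\qquad \Psi=\prod_{k=2}^d\chi(x_k),\qquad u=\eta(t)\Phi(U(t,x_1))\Psi .
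\]
Then $u$ is supported in $[0,\pi]^d$, lies in $L^p([0,1];W^{1,m}_0(\Omega))$ and vanishes at $t=0$. The chain rule is valid in $W^{-1,m}$, as one sees by mollifying $U$ in time. It gives
\[
 \dot u-\divv(a\nabla u)=\dot\eta\,\Phi(U)\Psi+\eta\bigl(\Phi'(U)F-a\Phi''(U)w^2\bigr)\Psi-\eta a\Phi(U)\Delta\Psi .
\]
Since $\norm{w}_\infty\ge1$, the right hand side is $O(\abs{\dot\eta}+N\abs{\eta F}+N^2\abs\eta\norm{w}_\infty^2)$. In particular, $u\in\cE(0,1)$. On $(\frac\pi4,\frac{3\pi}4)^d$ we have $\dot u=e^{iNU}(\dot\eta+iN\eta\,\partial_tU)$, so the claim follows from~\eqref{eq:test}.
\end{proof}

For the examples on $X=\ell^r(\IN_0)$ we use the $\cR$-sectorial operator $Ae_n=4^ne_n$. Its scale consists of the weighted spaces $X_\gamma=A^{-\gamma}\ell^r$.

\begin{lemma}\label{lem:similar}
For each $t$ let $b(t)\in\ell^r$ and $\xi(t)\in\ell^{r'}$ satisfy $\norm{b(t)}\norm{\xi(t)}\le1$, and suppose that $j<n$ whenever $\xi_j(t)b_n(t)\ne0$. Then the parts in $X$ of the operators
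\[
 \cA(t)x=Ax-\langle A^\theta x,\xi(t)\rangle A^\sigma b(t),\qquad x\in X_\theta,
\]
form a $\theta$-stable and uniformly $\cR$-sectorial family with spaces $X_\theta$ and $X_{\theta-1}$.
\end{lemma}

\begin{proof}
Fix $t$, and let $Q$ be the matrix with entries $Q_{nj}=4^{n\sigma+j\theta}b_n\xi_j/(4^n-4^j)$ for $j<n$ and zero entries otherwise. For $\gamma\le\theta$ we have $4^{(n-j)\gamma}\abs{Q_{nj}}\le\frac43\abs{b_n\xi_j}$, so $Q$ has norm at most $\frac43$ on $X_\gamma$. The support condition gives $Q^2=0$ and $QAQ=0$. Hence $S=I+Q$ has the inverse $I-Q$, and
\[
 SAS^{-1}=A+QA-AQ=\cA(t).
\]
So the part of $\cA(t)$ in $X$ is similar to $A$, with uniform bounds. Its scale is $SX_\gamma$, which equals $X_\gamma$ with uniformly equivalent norm for $\gamma\le\theta$.
\end{proof}

\subsection{Oscillation and concentration}

Let $\psi_n$, $n\ge2$, be smooth real functions on $[0,1]$ with
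\[
 \sum_n\bigl(\norm{\psi_n}_\infty+4^{-n}\norm{\dot\psi_n}_\infty\bigr)\le\tfrac12 .
\]
Attach to each $\psi_n$ an integer $0\le j(n)<n$ in such a way that functions with intersecting supports carry the same integer. Let $\eta\in C^1([0,1])$ with $\eta(0)=0$ and $j\in\IN_0$ be such that $j(n)=j$ whenever $\supp\psi_n$ meets $\supp\eta$.

On $\ell^r$ we apply Lemma~\ref{lem:similar} with $b_n=\psi_n+4^{-n}\dot\psi_n$, and with $\xi(t)=e_{j(n)}$ for $t\in\supp\psi_n$. The function $U=4^{-j\theta}e_j+\sum_n4^{-n\theta}\psi_ne_n$ satisfies $\dot U+\cA U=4^{j\sigma}e_j$ and $\norm{U}_X\le2\cdot4^{-j\theta}$ on $\supp\eta$. By~\eqref{eq:test} for $u=\eta U$, maximal $L^p$-regularity implies
\begin{equation}\label{eq:necessary}
 \bigl\lVert\eta\,(4^{-n\theta}\dot\psi_n)_n\bigr\rVert_{L^p([0,1];\ell^r)}\le C\bigl(4^{-j\theta}\norm{\dot\eta}_p+4^{j\sigma}\norm{\eta}_p\bigr),
\end{equation}
with $C$ independent of $\eta$ and $j$.

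For a scalar coefficient we take
\[
 U=x+\sum_n2^{-n}\psi_n\sin(2^nx),\qquad a=\frac{1-\sum_n4^{-n}\dot\psi_n\cos(2^nx)}{1+\sum_n\psi_n\cos(2^nx)}.
\]
The denominator of $a$ is $w\in[\frac12,\frac32]$, and $F=0$. The $L^m$-norm of a lacunary series dominates a multiple of the $\ell^2$-norm of its coefficients~\cite[Chapter~V]{Zyg}. So Lemma~\ref{lem:transfer} with $N=2^j$ shows that maximal $L^p$-regularity again implies~\eqref{eq:necessary}, now with $\theta=\sigma=\frac12$ and $r=2$.

In both settings the increments $\norm{\cA(t)-\cA(s)}$, respectively $\norm{a(t)-a(s)}_\infty$, are at most
\begin{equation}\label{eq:increments}
 C\sum_n\bigl(\abs{\psi_n(t)-\psi_n(s)}+4^{-n}\abs{\dot\psi_n(t)-\dot\psi_n(s)}\bigr).
\end{equation}
In the next three examples $c>0$ is a small constant and $0\ne\chi\in C_c^\infty(1,2)$ is real. The first example is a variant of the oscillating constructions in~\cite{Fac17a,Nie26}.

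\begin{example}\label{ex:lacunary}
Let $\omega$ have the monotonicity properties in Theorem~\ref{thm:moduli}(a), and suppose that $\int_0^1(h^{-\sigma}\omega(h))^r\frac{\d h}{h}=\infty$. Put $\psi_n=c\,\omega(4^{-n})\cos(4^nt)$ and $j(n)=0$. Then \eqref{eq:increments} is bounded by a multiple of
\[
 \sum_n\omega(4^{-n})\min\{1,4^n\abs{t-s}\}\lesssim\omega(\abs{t-s}).
\]
Take $\eta(t)=t$. By Minkowski's inequality the left hand side of~\eqref{eq:necessary} is at least the $\ell^r$-norm of the sequence $4^{-n\theta}\int_0^1t\abs{\dot\psi_n}\d t\simeq4^{n\sigma}\omega(4^{-n})$. This norm is infinite, so maximal $L^p$-regularity fails for every $p$.
\end{example}

\begin{example}\label{ex:bumps}
Let $p>1/\sigma$ and $\alpha-1/q<\sigma-1/p$. Put
\[
 \psi_n(t)=c\,n\,4^{n(1/p-\sigma)}\chi\bigl(4^n(t-\tfrac12)\bigr),\qquad j(n)=0.
\]
The $\dot W^{\alpha,q}$-seminorms of $\psi_n$ and $4^{-n}\dot\psi_n$ are $O(n4^{n(1/p-\sigma+\alpha-1/q)})$, which is summable. So the example lies in $\dot W^{\alpha,q}$. On the other hand $\norm{t\,4^{-n\theta}\dot\psi_n}_p\simeq n$, which contradicts~\eqref{eq:necessary} for $\eta(t)=t$.
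\end{example}

\begin{example}\label{ex:packets}
Let $\alpha q<1$, and put $\chi_k(s)=\chi(s)\cos(4^ks)$. Choose integers with $j_1\ge2$ and $j_{k+1}>j_k+k$. For $n=j_k+k$ let
\[
 \psi_n(t)=c\,k^{-2}\chi_k(4^{j_k}t),\qquad j(n)=j_k,
\]
and let $\psi_n=0$ for all other $n$. The supports are disjoint. The $\dot W^{\alpha,q}$-seminorms of $\psi_n$ and $4^{-n}\dot\psi_n$ are at most $C_k4^{j_k(\alpha-1/q)}$, with $C_k$ independent of $j_k$. So the example lies in $\dot W^{\alpha,q}$ if $j_k$ grows fast enough.

Take $j=j_k$ and $\eta(t)=\tilde\chi(4^{j_k}t)$, where $\tilde\chi\in C_c^\infty(1,2)$ equals $1$ on $\supp\chi$. After division by $4^{j_k(\sigma-1/p)}$, the inequality~\eqref{eq:necessary} reads $k^{-2}4^{k\sigma}\lesssim1$. This is false for large $k$, so maximal $L^p$-regularity fails for every $p$.
\end{example}

\subsection{The critical case}

It remains to treat $p=1/\sigma$ and $\alpha q=1$. This needs a different mechanism. The seminorm of $\dot W^{1/q,q}$ is invariant under dilations, and a change of fixed size costs arbitrarily little if it is spread over many dyadic time scales. We use a sequence of such slow changes, each of which multiplies the $Y$-norm of the solution by a definite factor.

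For scalar coefficients, the derivative $w=\partial_xU$ turns into a Riesz product. Since $w$ solves $\partial_tw=\partial_x^2(aw)$ up to a forcing term, this is related to the singular transition densities of Fabes and Kenig~\cite{FK81}.

Let $L_*\ge3$ be a large integer depending only on $m$. Let $c_k\in(0,\frac18]$ be a null sequence, and let $L_k$ be integers with
\[
 L_k\ge\max\{L_*,s_k^2\},\qquad\text{where}\quad s_k=\sum_{j<k}c_j^2 .
\]
We use the variable $\tau=-\log_4(1-t)\in[0,\infty)$ and put
\[
 \tau_1=0,\qquad\tau_{k+1}=\tau_k+4L_k,\qquad n_k=\tau_k+L_k,\qquad N_k=2^{n_k}.
\]
We call the time interval on which $\tau\in[\tau_k,\tau_{k+1}]$ the \emph{$k$-th stage}. Dots still denote derivatives in $t$.

Choose smooth non-decreasing functions $\phi_k$ and $\zeta_k$ of $t$ that rise from $0$ to $1$ while $\tau$ runs through $[\tau_k,n_k]$ and $[\tau_k+3L_k,\tau_{k+1}]$, respectively, and are constant otherwise. We require that their first two $\tau$-derivatives are $O(1/L_k)$, and that $\partial_\tau\phi_k\ge1/L_k$ for $\tau\in[n_k-2,n_k-1]$. Then
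\begin{equation}\label{eq:fast}
 \dot\phi_k\gtrsim N_k^2/L_k\quad\text{on an interval of length}\simeq N_k^{-2}\text{ contained in }[\tfrac34,1).
\end{equation}
Put $\beta_k=\zeta_k-N_k^{-2}\dot\phi_k$. Since $N_k^{-2}\dot\phi_k=4^{\tau-n_k}\partial_\tau\phi_k/\log4$ is supported in $\tau\le n_k$, we have $\abs{\beta_k}\le1$ for large $L_*$, and $\abs{\partial_\tau\beta_k}\lesssim1/L_k$. Note that $\phi_k=\beta_k$ at both ends of the $k$-th stage.

In the two examples below, the coefficient $B$ (that is, $a$ or $\cA$) is a smooth function of $\tau$. On the $k$-th stage it satisfies
\begin{equation}\label{eq:slow}
 \abs{B(t)-B(1)}\lesssim c_k,\qquad\abs{\partial_\tau B}\lesssim c_k/L_k .
\end{equation}
In particular, $B$ is continuous on $[0,1]$. We substitute $s=1-4^{-\tau}$ and $t=1-4^{-\tau-h}$ and use Minkowski's inequality. For every $q>1$ this gives
\begin{equation}\label{eq:critnorm}
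 \int_0^1\!\!\int_0^1\frac{\abs{B(t)-B(s)}^q}{\abs{t-s}^2}\d s\d t
 \lesssim\int_0^\infty\frac{h^q\d h}{(2^h-2^{-h})^2}\int_0^\infty\abs{\partial_\tau B}^q\d\tau
 \lesssim\sum_kc_k^qL_k^{1-q}.
\end{equation}

\begin{proposition}\label{prop:riesz}
On the $k$-th stage define
\[
 a(t,x)=\frac{1+c_k\beta_k(t)\cos(N_kx)}{1+c_k\phi_k(t)\cos(N_kx)},
\]
and let $a(1,x)=1$. Then \eqref{eq:slow} holds in $L^\infty$. There is $\gamma=\gamma(m)>0$ such that the scalar coefficient $a(t,x_1)$ does not have maximal $L^2$-regularity if
\begin{equation}\label{eq:diverge}
 \sum_kc_k^2\,e^{2\gamma s_k}L_k^{-2}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
The bounds~\eqref{eq:slow} are immediate from the properties of $\phi_k$ and $\beta_k$. Put
\[
 P_k(x)=\prod_{j<k}\bigl(1+c_j\cos(N_jx)\bigr),\qquad\Gamma_k=\sum_{j<k}c_jN_j .
\]
Since $N_{j+1}/N_j\ge2^{4L_*}$, the degree of $P_k$ is at most $N_k/2$, and $\Gamma_k/N_k\le2^{1-4L_*}$. Logarithmic differentiation gives $\abs{P_k'}\le2\Gamma_kP_k$.

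\emph{Growth of the products.}
Let $h$ be bounded and $2\pi$-periodic with mean $\bar h$. An integration by parts gives
\[
 \Bigl\lvert\fint_0^{2\pi} P_k(x)^m\bigl(h(N_kx)-\bar h\bigr)\d x\Bigr\rvert\lesssim\frac{\Gamma_k}{N_k}\norm{h-\bar h}_\infty\norm{P_k}_m^m .
\]
For $h=\abs{\sin}^m$ and large $L_*$ this shows that $\norm{P_k\sin(N_k\cdot)}_m\simeq\norm{P_k}_m$. For $h=(1+c_k\cos)^m$ we have $\log\bar h\simeq c_k^2$ and $\norm{h-\bar h}_\infty\lesssim c_k$, so
\[
 m\log\bigl(\norm{P_{k+1}}_m/\norm{P_k}_m\bigr)=\log\bar h+O(c_k\Gamma_k/N_k).
\]
The sum of the errors is small compared with $s_k$, because
\[
 \sum_{i<k}\frac{c_i\Gamma_i}{N_i}\le\sum_{j<i<k}c_ic_j2^{-4L_*(i-j)}\le2^{1-4L_*}s_k .
\]
For large $L_*$ we conclude that
\begin{equation}\label{eq:growth}
 e^{\gamma s_k}\le\norm{P_k}_m\le e^{Cs_k},
\end{equation}
where $\gamma,C>0$ depend only on $m$.

\emph{The solution.}
On the $k$-th stage let
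\[
 w=P_k\bigl(1+c_k\phi_k\cos(N_kx)\bigr),\qquad U(t,x)=\int_0^xw(t,y)\d y .
\]
Then $U$ is smooth on $[0,1)\times\IR$, and $U-x$ is odd and $\frac\pi2$-periodic in $x$. We have $\norm{w}_\infty^2\in L^2(0,1)$, since $0<w\le(9/8)^k$ on the $k$-th stage and this stage has length at most $4^{-\tau_k}$. Integrating by parts, we get
\[
 \partial_tU=c_k\dot\phi_k\bigl(N_k^{-1}P_k\sin(N_kx)-R_k\bigr),\qquad
 R_k(x)=N_k^{-1}\int_0^xP_k'(y)\sin(N_ky)\d y .
\]
The function $R_k$ is a sine polynomial whose frequencies are at least $N_k/2$. Bohr's inequality states that such polynomials satisfy $\norm{R}_m\lesssim N_k^{-1}\norm{R'}_m$. Hence
\begin{equation}\label{eq:Rk}
 \norm{R_k}_m\lesssim N_k^{-2}\Gamma_k\norm{P_k}_m .
\end{equation}
For large $L_*$ it follows that $\norm{\partial_tU}_m\gtrsim c_k\dot\phi_kN_k^{-1}\norm{P_k}_m$. By~\eqref{eq:fast}, \eqref{eq:growth} and~\eqref{eq:diverge},
\begin{equation}\label{eq:blowup}
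 \norm{t\,\partial_tU}_{L^2(L^m)}^2\gtrsim\sum_kc_k^2\,e^{2\gamma s_k}L_k^{-2}=\infty .
\end{equation}

\emph{The forcing term.}
We have $aw=P_k(1+c_k\beta_k\cos(N_kx))$. By the choice of $\beta_k$,
\begin{align*}
 F&=\partial_tU-\partial_x(aw)\\
 &=c_k\zeta_kN_kP_k\sin(N_kx)-c_k\dot\phi_kR_k-P_k'\bigl(1+c_k\beta_k\cos(N_kx)\bigr).
\end{align*}
Using~\eqref{eq:Rk} and $\dot\phi_k\le N_k^2$, we obtain $\norm{F}_m\lesssim(c_kN_k\zeta_k+\Gamma_k)\norm{P_k}_m$. The support of $\zeta_k$ in $[0,1]$ has length at most $4^{-\tau_k-3L_k}=N_k^{-2}4^{-2L_k}$. With $z_k=c_k4^{-L_k}\norm{P_k}_m$ we thus have
\[
 \norm{F}_{L^2(L^m)}^2\lesssim\sum_kz_k^2+\sum_k\bigl(2^{-\tau_k}\Gamma_k\norm{P_k}_m\bigr)^2 .
\]
For $j<k$ we have $\norm{P_k}_m\le2^{k-j}\norm{P_j}_m$ and $\tau_k-n_j\ge3L_j+4L_*(k-j-1)$. Therefore
\[
 2^{-\tau_k}\Gamma_k\norm{P_k}_m\le4\sum_{j<k}2^{j-k}z_j .
\]
Young's inequality, \eqref{eq:growth} and $L_k\ge s_k^2$ now give
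\[
 \norm{F}_{L^2(L^m)}^2\lesssim\sum_kz_k^2\lesssim\sum_kc_k^2e^{-s_k}\lesssim\int_0^\infty e^{-s}\d s<\infty .
\]
If $a$ had maximal $L^2$-regularity, Lemma~\ref{lem:transfer} with $N=1$ and $\eta(t)=t$ would contradict~\eqref{eq:blowup}.
\end{proof}

\begin{example}\label{ex:critical}
Let $c_k=\frac18k^{-1/8}$ and $L_k=L_*+\lceil e^{\sqrt k}\rceil$. Then $s_k\le k/64$, so $L_k\ge s_k^2$. The series in~\eqref{eq:critnorm} converges for every $q>1$. Since $s_k\simeq k^{3/4}$ for $k\ge2$, condition~\eqref{eq:diverge} holds. So Proposition~\ref{prop:riesz} yields a scalar coefficient
\[
 a\in\bigcap_{q>1}\dot W^{1/q,q}([0,1];L^\infty(\Omega))
\]
without maximal $L^2$-regularity.

The same parameters work on $\ell^r$ for $p=1/\sigma$. Put $y_k=4^{-n_k\theta}e_{n_k}$, and define recursively
\[
 x_1=e_0,\qquad \pi_k=\norm{x_k}_{X_\theta},\qquad x_{k+1}=x_k+c_k\pi_ky_k .
\]
Then $\pi_k=\prod_{j<k}(1+c_j^r)^{1/r}$, so $k^{3/4}\lesssim\log\pi_k\le k$ for $k\ge2$. Let $\xi^k\in\ell^{r'}$ be a unit vector with the same support as $x_k$ and with $\langle A^\theta x_k,\xi^k\rangle=\pi_k$. On the $k$-th stage we apply Lemma~\ref{lem:similar} with $\xi=\xi^k$ and $b=c_k(\phi_k-\beta_k)e_{n_k}$, and we put $\cA(1)=A$. Then \eqref{eq:slow} holds, so $\cA\in\dot W^{1/q,q}$ for all $q>1$.

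Define $U=x_k+c_k\pi_k\phi_ky_k$ on the $k$-th stage. Then $U\in L^p([0,1];X_\theta)$, since $\sum_k\pi_k^p4^{-\tau_k}<\infty$. By the choice of $\beta_k$,
\[
 \dot U+\cA U=Ax_k+c_k\pi_k\zeta_kAy_k=e_0+\sum_jc_j\pi_j4^{n_j\sigma}\zeta_je_{n_j}.
\]
Because $1/p=\sigma$, this function has norm at most $1+\sum_jc_j\pi_j4^{-2\sigma L_j}<\infty$ in $L^p([0,1];X)$. On the other hand, \eqref{eq:fast} gives
\[
 \norm{t\,\dot U}_{L^p([0,1];X)}\gtrsim\sup_k\frac{c_k\pi_k}{L_k}=\infty .
\]
So $u=tU$ violates~\eqref{eq:test}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Suppose that \eqref{eq:C1} fails, so that either $\alpha<\sigma$, or $\alpha=\sigma$ and $\rho>r$. We use Example~\ref{ex:lacunary} with $\omega(h)=h^\sigma(\log(K/h))^{-1/r}$ and large $K$. Here $h^{-\alpha}\omega(h)\in L^\rho((0,1),\frac{\d h}{h})$. So the example lies in $F^\alpha_{q,\rho}$, and in $\dot W^{\alpha,q}$ if $\rho=q$.

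Suppose that $\alpha-1/q<\max\{0,\sigma-1/p\}$. Choose $\alpha'\in(\alpha,1)$ satisfying the same inequality. Example~\ref{ex:bumps} or Example~\ref{ex:packets} gives a counterexample in $\dot W^{\alpha',q}$. By Lemma~\ref{lem:emb} it lies in $\dot W^{\alpha,q}\cap F^\alpha_{q,1}$.

The only remaining case is $p=1/\sigma$ and $\alpha q=1$. Example~\ref{ex:critical} lies in $\dot W^{1/\tilde q,\tilde q}$ for all $\tilde q>1$, and hence also in $F^{1/q}_{q,1}$ by Lemma~\ref{lem:emb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Part (a) is Example~\ref{ex:lacunary} with $\sigma=\frac12$ and $r=2$. For (b) we may assume that $\omega\le\frac18$. We define recursively
\[
 L_k=L_*+\lceil s_k^2\rceil,\qquad\tau_{k+1}=\tau_k+4L_k,\qquad c_k=\omega(4^{-\tau_{k+1}}).
\]
If $(s_k)$ were bounded, then $(L_k)$ would be bounded as well, and
\[
 \int_{\tau_2}^\infty\omega(4^{-\tau})^2\d\tau\le4\sum_kL_{k+1}c_k^2<\infty,
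\]
contrary to the assumption. So $\sum_kc_k^2=\infty$. Since $e^{2\gamma s_k}L_k^{-2}\gtrsim1$, condition~\eqref{eq:diverge} holds, and the coefficient of Proposition~\ref{prop:riesz} does not have maximal $L^2$-regularity. It lies in $\dot W^{1/2,2}$ by~\eqref{eq:critnorm}, because $\sum_kc_k^2/L_k\lesssim\int_0^\infty(1+s^2)^{-1}\d s$.

On the $k$-th stage we have $c_k\le\omega(1-t)$. Hence \eqref{eq:slow} gives
\[
 \norm{a(t)-1}_\infty\lesssim\omega(1-t),\qquad\norm{\dot a(t)}_\infty\lesssim\frac{\omega(1-t)}{1-t}.
\]
Let $s<t$ and $h=t-s$. If $1-s\le2h$, the first bound and concavity yield $\norm{a(t)-a(s)}_\infty\lesssim\omega(h)$. Otherwise $1-t\ge h$, and the second bound yields the same estimate because $\omega(y)/y$ is non-increasing.
\end{proof}

\begin{remark}
For forms and $p=2$, the survey~\cite[Section~10]{ADF17} also asks about the Besov classes $\dot B^\alpha_{q,\rho}$. For $q>2$, Minkowski's inequality gives $\dot B^{1/2}_{q,2}\subset F^{1/2}_{q,2}$, so this class is sufficient by Corollary~\ref{cor:form}. For $q,\rho>1$, the class $\dot B^{1/q}_{q,\rho}$ contains $\dot W^{1/\tilde q,\tilde q}$ with $\tilde q=\min\{q,\rho\}$ by~\cite{Sim90}, so it is insufficient by Example~\ref{ex:critical}. Of the cases left open there, only the classes $\dot B^{1/q}_{q,1}$ with $q\le2$ are not decided here.
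\end{remark}

\begin{thebibliography}{BMV24}
\footnotesize

\bibitem[AO19]{AO19} M.~Achache and E.~M. Ouhabaz, \emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time}, J. Differential Equations \textbf{266} (2019), 3654--3678.

\bibitem[AT87]{AT87} P.~Acquistapace and B.~Terreni, \emph{A unified approach to abstract linear nonautonomous parabolic equations}, Rend. Sem. Mat. Univ. Padova \textbf{78} (1987), 47--107.

\bibitem[ADF17]{ADF17} W.~Arendt, D.~Dier and S.~Fackler, \emph{J.~L.~Lions' problem on maximal regularity}, Arch. Math. \textbf{109} (2017), 59--72; arXiv:1612.03676.

\bibitem[AE16]{AE16} P.~Auscher and M.~Egert, \emph{On non-autonomous maximal regularity for elliptic operators in divergence form}, Arch. Math. \textbf{107} (2016), 271--284.

\bibitem[Bec22]{Bec22} S.~Bechtel, \emph{Weighted non-autonomous $L^q(L^p)$ maximal regularity for complex systems under mixed regularity in space and time}, arXiv:2208.02527.

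\bibitem[BMV24]{BMV24} S.~Bechtel, C.~Mooney and M.~Veraar, \emph{Counterexamples to maximal regularity for operators in divergence form}, Arch. Math. \textbf{123} (2024), 199--209.

\bibitem[Die15]{Die15} D.~Dier, \emph{Non-autonomous maximal regularity for forms of bounded variation}, J. Math. Anal. Appl. \textbf{425} (2015), 33--54.

\bibitem[DZ17]{DZ17} D.~Dier and R.~Zacher, \emph{Non-autonomous maximal regularity in Hilbert spaces}, J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem[FK81]{FK81} E.~B. Fabes and C.~E. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J. \textbf{48} (1981), 845--856.

\bibitem[Fac17a]{Fac17a} S.~Fackler, \emph{J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 699--709.

\bibitem[Fac17b]{Fac17b} S.~Fackler, \emph{Non-autonomous maximal regularity for forms given by elliptic operators of bounded variation}, arXiv:1609.08823.

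\bibitem[Fac18]{Fac18} S.~Fackler, \emph{Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time}, Anal. PDE \textbf{11} (2018), 1143--1169. Statement numbers refer to the preprint of November 2016, arXiv:1611.09064.

\bibitem[HO15]{HO15} B.~H. Haak and E.~M. Ouhabaz, \emph{Maximal regularity for non-autonomous evolution equations}, Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem[HM00]{HM00} M.~Hieber and S.~Monniaux, \emph{Pseudo-differential operators and maximal regularity results for non-autonomous parabolic equations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1047--1053.

\bibitem[HNVW]{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces}, Vols. I and II, Springer, 2016 and 2017.

\bibitem[Kry07]{Kry07} N.~V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

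\bibitem[Lio61]{Lio61} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem[Lun95]{Lun95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem[MV15]{MV15} M.~Meyries and M.~Veraar, \emph{Pointwise multiplication on vector-valued function spaces with power weights}, J. Fourier Anal. Appl. \textbf{21} (2015), 95--136.

\bibitem[Nie26]{Nie26} L.~Niebel, \emph{Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint}, arXiv:2608.11194.

\bibitem[OS10]{OS10} E.~M. Ouhabaz and C.~Spina, \emph{Maximal regularity for non-autonomous Schr\"odinger type equations}, J. Differential Equations \textbf{248} (2010), 1668--1683.

\bibitem[P\v{S}06]{PS06} P.~Portal and \v{Z}.~\v{S}trkalj, \emph{Pseudodifferential operators on Bochner spaces and an application}, Math. Z. \textbf{253} (2006), 805--819.

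\bibitem[PS01]{PS01} J.~Pr\"uss and R.~Schnaubelt, \emph{Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time}, J. Math. Anal. Appl. \textbf{256} (2001), 405--430.

\bibitem[Sim90]{Sim90} J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. \textbf{157} (1990), 117--148.

\bibitem[Str67]{Str67} R.~S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem[Wei01]{Wei01} L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\bibitem[Zyg59]{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
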